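# Shell formulas for Young diagrams of every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang's shell formula is defined for Young diagrams of any dimension $d$, but every partition function it describes has $d\le4$. We remove this restriction. For every $d$, rank and asymptotic boundary condition, we construct an $\mathcal N=2$ quiver quantum mechanics with finitely many multiplets whose Jeffrey–Kirwan poles are simple and are exactly the $d$-dimensional Young diagrams. The residues obey a reduced shell formula, and their sum has only $q$-Pochhammer denominators. We also determine the range of the original setting, with one gauge node and box positions linear in the coordinates. Such integrands exist only for $d\le4$, and $d=4$ forces the Calabi–Yau condition and the magnificent four.

## 1 Introduction

The poles of instanton integrals are labelled by partitions in five-dimensional gauge theory [2], by plane partitions for tetrahedron instantons [3], and by solid partitions for the magnificent four [4]. Jiang [1] expressed all these residues, and those of the DT3 and DT4 vertices, through one function. This $\mathcal J$-factor is a product over the shell of a Young diagram. It makes sense for every $d$, but [1] contains no integral with $d\ge5$.

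Nekrasov [4] expected four to be the largest dimension with a natural measure on Young diagrams. Cao and Kool [5] continued the vertex weights formally to higher dimensions and found that the known product formulas fail. Charge functions, built from clusters of boxes, have been studied for $d=4$ [8] and beyond [9], but they are not one-loop determinants. Bérczi and Minddal [10] obtain virtual classes and residue formulas in any dimension from associativity equations, outside the setting of quivers. Bao and Yamazaki [6, 7] attach crystals to the Jeffrey–Kirwan (JK) poles of a given quiver. We solve the inverse problem for the crystal $\mathbb N^d$. To our knowledge, no quiver with this crystal was known for $d\ge5$.

We introduce a *reduced shell* and prove three results.

First, for every $d$ and every boundary condition, an explicit finite quiver has exactly the Young diagrams as its JK poles (Theorem 1). The residue at $Y$ is the nonzero product
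$$\mathcal Z(Y)=\prod_{x\in Y}\mathcal J_{c(x)}\big(\mathcal X(x)\,\big|\,Y\big).$$
No sign rule, limit or cutoff is needed.

Second, all poles of the individual residues cancel in the sum, except those of an explicit Pochhammer product (Theorem 2).

Third, a single node $U(k)$ with finitely many multiplets and positions $\mathcal X(x)=v+x\cdot\epsilon$ has this pole structure, in the sense of Definition 4, only for $d\le4$ (Theorem 3). This is a precise form of Nekrasov's expectation. Both restrictions matter: several nodes give every $d$ by Theorem 1, and so does one node with staggered positions (Proposition 4).

The combinatorics uses Janet's decomposition of a monomial ideal into cones [12]. Bifundamental constraints were used to nest partitions in [11], and evaluating JK residues box by box is standard [4, 6].

Section 2 defines the reduced shell, Section 3 constructs the quivers, and Section 4 treats one node. Appendix A proves the residue lemmas. Appendix B contains a summation lemma and an example.

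## 2 Young diagrams and reduced shell formulas

### 2.1 Young diagrams and nodes

Let $\mathbb N=\{0,1,\dots\}$. A Young diagram is a subset of $\mathbb N^d$ closed under decreasing coordinates. We write $e_a$ for the unit vectors, and
$$e_B=\sum_{a\in B}e_a,\qquad \epsilon_B=\sum_{a\in B}\epsilon_a,\qquad |x|=\sum_ax_a,\qquad \operatorname{sh}u=e^{u/2}-e^{-u/2}.$$

Fix a *background* of $N$ Young diagrams $Y^0_\alpha$. They may be empty or infinite, so they include leg and surface boundary conditions and all higher analogues. The available boxes and their positions are
$$\Pi=\bigsqcup_{\alpha=1}^N\big(\mathbb N^d\setminus Y^0_\alpha\big),\qquad \mathcal X(x)=v_\alpha+x\cdot\epsilon .$$
In Sections 2 and 3, the numbers $v_\alpha,\epsilon_a,2\pi i$ are linearly independent over $\mathbb Q$, and $\operatorname{Re}\epsilon_a>0$.

The *predecessors* of $x\in\Pi$ are those $x-e_a$ that lie in $\Pi$. Their number is $r(x)$. A *configuration* is a finite $Y\subset\Pi$ containing the predecessors of all its boxes. Equivalently, each $Y^0_\alpha\cup Y_\alpha$ is a Young diagram. A box of $\Pi\setminus Y$ is *addable* if all its predecessors lie in $Y$.

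By Dickson's lemma, $\Pi$ has finitely many minimal boxes. Fix an integer $L\ge0$ bounding all their coordinates. Then
$$x\in\Pi,\quad x_a>L\quad\Longrightarrow\quad x-e_a\in\Pi. \tag{2.1}$$

**Definition 1 (Node of a box).** Let $p(x)$ be the largest $a$ with $x_a>L$, or $0$ if there is none. The *node* of $x$ is the word $c(x)=(x_{p(x)+1},\dots,x_d)$. A box with $p(x)=0$ is a *root*. Any other box has the *parent* $x-e_{p(x)}$.

The nodes are the finitely many words of length at most $d$ in the letters $0,\dots,L$. The children of $x$ are the boxes $x+e_a$ with $a$ in
$$M(x)=\{a:\ a\ge p(x),\ x_a\ge L\}.$$
The data $p(x)$, $M(x)$ and $c(x+e_a)$ depend only on $c=c(x)$. We denote them by $p(c)$, $M(c)$ and $c[a]$.

For the empty background take $L=0$. There are then $d+1$ nodes, labelled by the index $j$ of the last nonzero coordinate, and $j[a]=\max(j,a)$.

### 2.2 Reduced shells and $\mathcal J$-factors

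**Definition 2 (Reduced shell).** The reduced shell of $Y$ is the finite set
$$S(Y)=\{z\in\Pi\setminus Y:\ z\text{ is a root, or its parent lies in }Y\}.$$

**Definition 3 (Reduced $\mathcal J$-factor).** The charge of $w\in\Pi$ and the factor of a node $c$ are
$$Q_Y(w)=-\mathbf 1\big(w\in S(Y)\big)+\#\{a:\ w-e_a\in S(Y),\ a\notin M(w-e_a)\},$$
$$\mathcal J_c(\phi|Y)=\prod_{w:\ c(w)=c}\operatorname{sh}\big(\phi-\mathcal X(w)\big)^{Q_Y(w)}. \tag{2.2}$$

These factors have three properties.

**Charge–box correspondence.** The poles of Jiang's factor are the addable boxes for $d=2$, and this fails for $d\ge3$ [1, App. A]. The reduced factors restore it in every dimension.

**Lemma 1.** *Let $Y$ be a configuration.*

*(a) If $w\in S(Y)$ has a predecessor $z=w-e_a\notin Y$, then $z\in S(Y)$ and $a\notin M(z)$.*

*(b) The charge $Q_Y$ vanishes on $Y$. Moreover $Q_Y(w)\ge-1$, with equality exactly when $w$ is addable.*

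*Proof.* (a) If $w$ is a root, then so is $z$, and $z_a<L$. Otherwise put $p=p(w)$. Since $w-e_p\in Y$, we have $a\ne p$, and hence $p(z)=p$. By (2.1), $z-e_p\in\Pi$. It is a predecessor of $w-e_p$, so it lies in $Y$, and $z\in S(Y)$. Finally, either $a<p$ or $z_a<w_a\le L$, so $a\notin M(z)$.

(b) No box of $Y$ lies in $S(Y)$ or has a predecessor there. Negative charge requires $w\in S(Y)$. For such $w$, part (a) shows that $Q_Y(w)+1$ is the number of predecessors outside $Y$. Every addable box lies in $S(Y)$. ∎

**Expansion.** Put $R(c)=\{(a,b):\ b\in M(c),\ a\notin M(c[b])\}$, and define
$$f_c(\phi)=\prod_{\substack{x\text{ root}\\ c(x)=c}}\operatorname{sh}\big(\phi-\mathcal X(x)\big)^{r(x)-1},$$
$$g_{cc'}(u)=\operatorname{sh}(u)^{\delta_{cc'}}\ \frac{\prod_{(a,b)\in R(c'),\ c'[b][a]=c}\operatorname{sh}(u-\epsilon_a-\epsilon_b)}{\prod_{a:\ c'[a]=c}\operatorname{sh}(u-\epsilon_a)} .$$
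Then
$$\mathcal J_c(\phi|Y)=f_c(\phi)\prod_{y\in Y}g_{c,c(y)}\big(\phi-\mathcal X(y)\big). \tag{2.3}$$

To prove this, use formal sums of boxes $\langle x\rangle$. Every box of $Y$ is a root or a child of a box of $Y$, so
$$\sum_{z\in S(Y)}\langle z\rangle=\sum_{x\text{ root}}\langle x\rangle+\sum_{y\in Y}\Big(\sum_{b\in M(y)}\langle y+e_b\rangle-\langle y\rangle\Big). \tag{2.4}$$
Apply the linear map $\langle z\rangle\mapsto-\langle z\rangle+\sum_{a\notin M(z)}\langle z+e_a\rangle$. The left side becomes $\sum_wQ_Y(w)\langle w\rangle$. For a root $z$, we have $a\notin M(z)$ exactly when $z+e_a$ is a root. So the roots give $\sum_{x\text{ root}}(r(x)-1)\langle x\rangle$. Each $y\in Y$ gives
$$\langle y\rangle-\sum_{a=1}^d\langle y+e_a\rangle+\sum_{(a,b)\in R(c(y))}\langle y+e_a+e_b\rangle .$$
These are the exponents in (2.3).

**Relation to the full $\mathcal J$-factor.** The charge in [1] can be written as $-\sum_B(-1)^{|B|}\mathbf 1(w-e_B\in\Pi\setminus Y)$. Every box of $\Pi\setminus Y$ descends from a unique $z\in S(Y)$. The descendants of $z$, including $z$, form the cone $z+\mathbb N^{M(z)}$. Summing the charge over these cones gives
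$$\prod_\alpha\mathcal J(\phi|Y^0_\alpha\cup Y_\alpha)=\prod_{z\in S(Y)}\ \prod_{B\cap M(z)=\emptyset}\operatorname{sh}\big(\phi-\mathcal X(z)-\epsilon_B\big)^{-(-1)^{|B|}}. \tag{2.5}$$
This is a finite formula for every boundary condition. The product $\prod_c\mathcal J_c$ keeps exactly the terms with $|B|\le1$. For $d\le2$ and $L=0$, nothing is dropped.

The dropped terms cause the unwanted poles. For $d=5$ and $Y=\{|x|\le2\}$, the full factor has a pole of order $1-5+10=6$ at the non-addable box $(1,1,1,1,1)$. This also shows that the bound $d$ on charges stated in [1] fails for $d=5$.

## 3 Quiver quantum mechanics in arbitrary dimension

### 3.1 ADHM data

Attach a space $V_c$ of dimension $k_c$ to each node. The gauge group is $\prod_cU(k_c)$, and the multiplets are as follows.

- For all $c$ and $a$, there is a chiral $B_a:V_c\to V_{c[a]}$.
- For each $(a,b)\in R(c)$, there is a Fermi multiplet with $E=[B_a,B_b]|_{V_c}$.
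- For each minimal box $x$, there is a fundamental chiral $I_x\in V_{c(x)}$.
- For each other root $x$, choose a predecessor $x-e_a$ and abbreviate $I_x=B_aI_{x-e_a}$. Each remaining predecessor $x-e_b$ gives a fundamental Fermi multiplet with $E=I_x-B_bI_{x-e_b}$.

All $J$-terms vanish, so the supersymmetry condition $E\cdot J=0$ holds. The list is finite and independent of the ranks.

For positive Fayet–Iliopoulos parameters, the vacua are the solutions of $E=0$ generated by the $I_x$. These are the quotients of the monomial module with basis $\Pi$ that respect its decomposition by nodes.

Indeed, extend $I_x$ to all boxes by $I_x=B_{p(x)}I_{x-e_{p(x)}}$. The equality $B_aI_x=I_{x+e_a}$ is immediate if $a\in M(x)$ or $x$ is a root. Otherwise write $x=x'+e_p$ with $p=p(x)$. Then $(a,p)\in R(c(x'))$, and induction gives $B_aB_pI_{x'}=B_pI_{x'+e_a}=I_{x+e_a}$.

The integrand of the Witten index [14] is
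$$\mathcal I_{\mathbf k}=\frac1{\prod_ck_c!}\prod_if_{c_i}(\phi_i)\ {\prod_{i,l}}'\,g_{c_ic_l}(\phi_i-\phi_l). \tag{3.1}$$
Here $c_i$ is the node of $\phi_i$, and the prime omits the factor $\operatorname{sh}(0)$ for $i=l$. For the empty background this reads
$$\begin{aligned}\mathcal I_{\mathbf k}={}&\prod_{j=0}^d\frac{\prod_{i\ne l}\operatorname{sh}(\phi^j_i-\phi^j_l)}{k_j!\,\prod_{i,l}\prod_{a<j}\operatorname{sh}(\phi^j_i-\phi^j_l-\epsilon_a)}\ \prod_{i,\alpha}\frac1{\operatorname{sh}(\phi^0_i-v_\alpha)}\\ &\times\prod_{j=1}^d\prod_{m=0}^{j}\prod_{i,l}\frac{\prod_{a<j}\operatorname{sh}(\phi^j_i-\phi^m_l-\epsilon_a-\epsilon_j)}{\operatorname{sh}(\phi^j_i-\phi^m_l-\epsilon_j)} .\end{aligned}$$

### 3.2 The shell formula

An *insertion* is a Laurent polynomial $F$ in the $e^{\phi_i/2}$, symmetric within each node, such that $F\mathcal I_{\mathbf k}$ is $2\pi i$-periodic. This includes Wilson lines and any half-integer Chern–Simons term needed for periodicity. The JK vector $\eta$ always has positive entries. We write $Y_c$ for the boxes of $Y$ in node $c$.

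**Theorem 1.** *For every $d$, every background and every insertion,*
$$\oint_{\rm JK}\prod_i\frac{d\phi_i}{2\pi i}\,F\,\mathcal I_{\mathbf k}=\sum_{Y:\ |Y_c|=k_c}F(\mathcal X(Y))\,\mathcal Z(Y),\qquad \mathcal Z(Y)=\prod_{x\in Y}\mathcal J_{c(x)}\big(\mathcal X(x)\big|Y\big). \tag{3.2}$$
*The sum runs over all configurations with these ranks, and every $\mathcal Z(Y)$ is finite and nonzero.*

*Proof.* By Lemma 1(b), the function (2.3) has simple poles at the addable boxes of node $c$ and no other poles. All weights $\epsilon_a$ and $\epsilon_a+\epsilon_b$ have positive real part. Lemma 3 of Appendix A therefore applies. It shows that only configurations contribute, each with the product of the factors of (3.1) that are neither zero nor infinite at $\mathcal X(Y)$.

Group these factors according to the index $i$. By (2.3), the group belonging to a box $x$ is $\mathcal J_{c(x)}(\phi|Y)$ at $\phi=\mathcal X(x)$, with all powers of $\operatorname{sh}(\phi-\mathcal X(x))$ deleted. Their total exponent is $Q_Y(x)=0$, so the deletion changes nothing. ∎

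Summing over $\sum_ck_c=k$ counts each configuration with $k$ boxes once. For an addable box $w$, the expansion (2.3) also gives the recursion relation
$$\frac{\mathcal Z(Y\cup\{w\})}{\mathcal Z(Y)}=\mathcal J_{c(w)}\big(\mathcal X(w)\big|Y\cup\{w\}\big)\prod_{x\in Y}g_{c(x),c(w)}\big(\mathcal X(x)-\mathcal X(w)\big).$$

### 3.3 Cancellation of poles

A single weight $\mathcal Z(Y)$ has poles involving Coulomb parameters and combinations of several $\epsilon_a$. None of these survives in the sum.

**Theorem 2.** *The sum (3.2), multiplied by*
$$\prod_{c:\ p(c)\ge1}\ \prod_{m=1}^{k_c}\operatorname{sh}\big(m\,\epsilon_{p(c)}\big),$$
*is a Laurent polynomial in the $e^{\epsilon_a/2}$ and $e^{v_\alpha/2}$.*

*Proof.* Definitions 2 and 3 and identity (2.4) make sense for any finite $Y\subset\Pi$ closed under taking parents. The denominator of $\mathcal Z(Y)$ is still nonzero, because $S(Y)\cap Y=\emptyset$.

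If such a $Y$ is not a configuration, then $\mathcal Z(Y)=0$. To see this, take $x\in Y$ with a predecessor $z=x-e_a\notin Y$ and with $|x|$ minimal. Apply Lemma 1(a) to the configuration $\{y\in Y:|y|<|x|\}$. It gives $z\in S(Y)$ and $a\notin M(z)$, so $Q_Y(x)>0$. We may therefore sum over all parent-closed sets.

Put $\xi_x=e^{\mathcal X(x)}$ and $t_a=e^{\epsilon_a}$. Write $\operatorname{sh}u=e^{u/2}(1-e^{-u})$ in (3.1) and absorb the prefactors into $F$. Up to a fixed monomial, the summand becomes
$$\frac{\Phi}{\prod_cD_c},\qquad D_c=\prod_{x\in Y_c}\prod_{z\in S(Y)_c}(1-\xi_z/\xi_x).$$
The numerator is symmetric and polynomial in the $\xi_z$ of each $S(Y)_c$. By (2.4), the number of these variables depends only on the ranks. Their power sums are fixed affine combinations of the power sums of the $\xi_x$ in the nodes. Thus $\Phi$ is a fixed Laurent polynomial in the $\xi_x$, symmetric within each node.

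Order the nodes by $p(c)$, and then by the sum of their letters. Then $c[a]$ never precedes $c$, so $D_c$ does not depend on later nodes. We sum over the nodes from last to first.

Fix the boxes in the nodes before $c$. Let $W$ consist of the boxes of node $c$ that are roots or children of these boxes. There are two cases.

- If $p(c)=0$, then $Y_c\subset W$ and $S(Y)_c=W\setminus Y_c$. The sum of $\Phi/D_c$ is symmetric in the $\xi_w$, with at most simple poles where two of them coincide. A symmetric function has no such poles, so the sum is a Laurent polynomial.
- If $p=p(c)\ge1$, then $Y_c$ consists of columns $\{w+me_p:0\le m<n_w\}$ for $w\in W$, and $S(Y)_c=\{w+n_we_p\}$. By Lemma 4 of Appendix B, the sum of $\Phi/D_c$, multiplied by $\prod_{m=1}^{k_c}(1-t_p^m)$, is a symmetric Laurent polynomial in the $\xi_w$.

In both cases the result is a Laurent polynomial in the earlier variables, symmetric within each node. Induction completes the proof. ∎

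## 4 One gauge node

### 4.1 Integrands of Young type

Consider a $U(k)$ integrand
$$\frac1{k!}\prod_if(\phi_i)\prod_{i\ne l}g(\phi_i-\phi_l),\qquad g(u)=\operatorname{sh}u\ \frac{\prod_{\text{Fermi}}\operatorname{sh}(u-w)}{\prod_{\text{chiral}}\operatorname{sh}(u-w)}, \tag{4.1}$$
where constant factors are omitted and $f$ comes from fundamental and anti-fundamental multiplets. The matter content is finite and independent of $k$. We work in $\Gamma=\mathbb C/2\pi i\mathbb Z$. No adjoint weight is zero, and $w$ and $-w$ are never both chiral weights, since that would pinch the contour along a hyperplane.

In Sections 4.1 and 4.2, the $\epsilon_a$ are arbitrary and $\mathcal X(x)=x\cdot\epsilon\in\Gamma$. Let $\nu(z)$ be the order of $f$ at $z$, and let $\sigma(u)$ be the order of $g(u)g(-u)$ at $u$. Both have finite support, and $\sigma(0)=2$. Call $u$ *forward* if $\sigma(u)<0$ and $u$ is a chiral weight.

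Freeze $|Y|$ variables at a finite Young diagram $Y$. The factors involving one further variable form a function $G_Y$, whose order at $z$ is
$$\omega_Y(z)=\nu(z)+\sum_{y\in Y}\sigma\big(z-\mathcal X(y)\big).$$
A *negative factor* at $z$ is an anti-fundamental pole of $f$ at $z$, or a box $y\in Y$ for which $\mathcal X(y)-z$ is forward.

**Definition 4.** The integrand has *Young type* in dimension $d$ if the following hold.

- **(Y1)** Distinct Young diagrams have distinct multisets $\mathcal X(Y)$.
- **(Y2)** If $x$ is addable to $Y$, then $\omega_Y(\mathcal X(x))=-1$.
- **(Y3)** If $\omega_Y(z)<0$ and there is no negative factor at $z$, then $\mathcal X(Y)\cup\{z\}$ is the multiset of a Young diagram.

Condition (Y2) says that the pole at each $Y$ has total order $|Y|$. Condition (Y3) excludes only those extra poles that the prescription encloses without ambiguity.

Condition (Y3) is necessary whenever the arrangement at $\mathcal X(Y)$ is projective and has nonzero residue. The variables can then be ordered as in Lemma 2, with $z$ last. The new residue is a nonzero multiple of $\operatorname{Res}_zFG_Y$, which is nonzero for a suitable $F$. At non-projective points, which occur for the magnificent four, we take (Y3) as the definition.

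### 4.2 Rigidity of the magnificent four

**Theorem 3.** *An integrand of Young type exists if and only if $d\le4$. For $d=4$, necessarily $\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4=0$ in $\Gamma$, and on the lattice $\mathcal X(\mathbb Z^4)$*
$$\nu=-\delta_0,\qquad \sigma=\sum_{B\subset\{1,2,3,4\}}(-1)^{|B|}\delta_{\epsilon_B}, \tag{4.2}$$
*with forward weights $\epsilon_1,\dots,\epsilon_4$. These are the data of the D0–D8 integrand.*

*Proof.* Assume Young type and $d\ge4$. Call $u\in\mathbb Z^d$ *mixed* if it has entries of both signs. Throughout, $m$ is a sufficiently large integer.

**Step 1: Mixed vectors.** Write a mixed vector as $u=x-y$, with $x,y\in\mathbb N^d$ of disjoint supports. Let $D$ be the smallest Young diagram containing $x$ and $y$. Both boxes are maximal in $D$.

Applying (Y1) to $D\setminus\{x\}$ and $D\setminus\{y\}$ gives $\mathcal X(u)\ne0$. The box $x$ is addable to both $D\setminus\{x\}$ and $D\setminus\{x,y\}$. Subtracting the two instances of (Y2) gives
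$$\sigma(\mathcal X(u))=0\quad\text{for mixed }u. \tag{4.3}$$
Applying (Y2) to $\{y:y\le x,\ y\ne x\}$ gives, for every $x\in\mathbb N^d$,
$$\nu(\mathcal X(x))+\sum_{u\in\mathbb N^d,\ 0\ne u\le x}\sigma(\mathcal X(u))=-1. \tag{4.4}$$

**Step 2: Relations among the $\epsilon_a$.** Two independent vectors in $\mathbb N^d$ have a mixed integer combination. Hence $\ker\mathcal X=\mathbb Zn$ for some $n\in\mathbb N^d$.

Suppose $n\ne0$ and $n_a=0$. Then $je_a-n$ is mixed for all $j\ge1$, so $\sigma(j\epsilon_a)=0$. By (4.4), $\nu=-1$ at the infinitely many points $j\epsilon_a$, which is impossible. So either $n=0$ or all entries of $n$ are positive.

This has two consequences. The map $\mathcal X$ is injective on every proper coordinate sublattice. Also, if $x\in\mathbb N^d$ has a zero entry, a Young diagram containing a box at position $\mathcal X(x)$ contains $x$, because that box is $x+tn$ with $t\ge0$.

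**Step 3: Face sums.** Let $B$ be a nonempty proper set of directions. Taking $x=me_B$ in (4.4) shows that $\sigma(\mathcal X(u))$ sums to $-1$ over the nonzero $u\in\mathbb N^B$. Inclusion–exclusion gives
$$\sum_{u\in\mathbb N^d,\ \operatorname{supp}u=B}\sigma(\mathcal X(u))=(-1)^{|B|}. \tag{4.5}$$

**Step 4: A cube.** Let $|A|=3$. Take $Y=\{0,\dots,m-1\}^A$ and $z=\mathcal X(me_A)$. Then $\nu(z)=0$, and (4.5) gives $\omega_Y(z)=-1$.

By Step 2, a Young diagram with a box at $z$ has at least $(m+1)^3>|Y|+1$ boxes. So (Y3) requires a negative factor at $z$. Hence there is $u\in\mathbb N^d$ with support $A$ such that $-\mathcal X(u)$ is forward.

**Step 5: A rod.** Fix this $u$ and a direction $b\notin A$. Take $Y=\{je_b:0\le j\le m\}$ and $z=\mathcal X(me_b-u)$, enlarging $m$ if necessary. Then $\nu(z)=0$. By (4.3), only the box $me_b$ contributes to $\omega_Y(z)$. It gives a pole with no negative factor.

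By (Y3) and Step 2, $z$ is therefore the position of a box addable to $Y$. For large $m$ this box is not a unit vector, so it is $(m+1)e_b$. Thus $u+e_b\in\mathbb Zn$.

This vector has support $A\cup\{b\}$, so Step 2 forces $d=4$. Its $b$-th entry forces $n_b=1$. As $A$ was arbitrary, $n=(1,1,1,1)$. Then $u=e_A$, and $-\mathcal X(u)=\epsilon_b$ is forward.

**Step 6: The integrand for $d=4$.** Each lattice point has a representative $u\in\mathbb N^4$ with a zero entry. If some $u_a\ge2$, then $u-n$ is mixed and $\sigma(\mathcal X(u))=0$. Now (4.5) gives $\sigma$ in (4.2), and (4.4) gives $\nu$.

**Step 7: Existence.** Take the D0–D8 integrand, with generic $\epsilon_a$ of sum zero. A Young diagram meets each line of direction $(1,1,1,1)$ in an initial segment of its intersection with $\mathbb N^4$. This gives (Y1).

On such a line, let $w$ be the first point of $\mathbb N^4\setminus Y$. By (4.2), $\omega_Y(\mathcal X(w))$ is the sum of
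$$-\sum_B(-1)^{|B|}\mathbf 1(w'-e_B\in\mathbb N^4\setminus Y)$$
over the points $w'$ of the line. Before $w$ all these indicators vanish, and after $w$ they all equal one. Hence
$$\omega_Y(\mathcal X(w))=-\sum_{B\in\Delta}(-1)^{|B|},\qquad\Delta=\{B:\ w-e_B\in\mathbb N^4\setminus Y\}.$$
The family $\Delta$ is closed under taking subsets and omits $\{1,2,3,4\}$. The box $w$ is addable exactly when $\Delta=\{\emptyset\}$, which gives (Y2).

If there is no negative factor, $\Delta$ contains every triple in $\operatorname{supp}w$. For supports of size four and three, the order is then $1$ and $0$ respectively. For smaller supports, the order is negative only when $\Delta=\{\emptyset\}$. This gives (Y3).

For $d<4$, multiply $f$ by $\prod_{a>d}\operatorname{sh}(\phi-\epsilon_a)$. This removes the poles at the boxes $e_a$ with $a>d$, the only addable boxes outside $\mathbb N^d$. ∎

In particular, for $d\ge5$, no finite set of extra multiplets gives Young type to the one-node integrand built from the full $\mathcal J$-factor.

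### 4.3 Staggered positions

The linearity of $\mathcal X$ is essential in Theorem 3. Return to the setting of Section 2. Give each box the *type* $\tau(x)=(c(x),\,|x|\bmod3)$, and choose small generic parameters $\mu_\tau$.

**Proposition 4.** *For every $d$ and every background, there is an integrand (4.1) whose JK poles are simple and are exactly the configurations with $k$ boxes, placed at $\widetilde{\mathcal X}(x)=\mathcal X(x)+\mu_{\tau(x)}$.*

*Proof.* Each adjoint or bifundamental field of Section 3.1, together with a residue class mod 3, has a source type $s$ and a target type $s'\ne s$. Introduce an adjoint field whose weight is the old weight plus $\mu_{s'}-\mu_s$. Move the fundamental fields to $\widetilde{\mathcal X}(x)$.

Call a point *legal* if its dependence on $\mu$ is a single $\mu_\tau$. A field acting on a box $y$ reaches a legal point only if $s=\tau(y)$. So at legal points, $G_Y$ has order $Q_Y(w)$ at $\widetilde{\mathcal X}(w)$ and order zero elsewhere.

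Every other pole comes from a box $y\in Y$ and a chiral $e$, of weight $w_e$, with $s\ne\tau(y)$. We cancel it as follows.

- For the finitely many $y$ with no $y-e_a-e_b\in\Pi$, add a fundamental Fermi multiplet at $\widetilde{\mathcal X}(y)+w_e$.
- For any other $y$, choose $y^\circ\in\Pi$ below $y$ with $|y-y^\circ|\in\{1,2\}$ and $\tau(y^\circ)\ne s'$. This is possible because the two distances give different types. Add an adjoint Fermi multiplet of weight $\widetilde{\mathcal X}(y)-\widetilde{\mathcal X}(y^\circ)+w_e$. One field for each of the finitely many tuples $(e,y-y^\circ,\tau(y),\tau(y^\circ))$ suffices.

Since $y\in Y$ implies $y^\circ\in Y$, each pair $(y,e)$ receives its own zero. A new adjoint weight contains $\mu_{\tau(y)}+\mu_{s'}-\mu_{\tau(y^\circ)}-\mu_s$, in which nothing cancels. So it never reaches a legal point from a box. All adjoint weights have positive real part for small $\mu$, and Lemma 3 applies. ∎

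## 5 Discussion

Two features occur together in the systems of [1]: a universal two-body factor, and poles labelled by Young diagrams. They separate after dimension four. The second persists in every dimension and for every boundary condition, with a product formula, a recursion and cancellation of poles. The first must be replaced, and (2.5) shows which terms are lost.

The construction has limits. Its weights depend on an ordering of the axes and on $L$, and for $d\le4$ they differ from the Donaldson–Thomas weights. Its moduli spaces parametrize quotients compatible with the nodes, so we do not obtain a virtual class on the whole Hilbert scheme. Three questions remain open:

- Do these quivers have a brane realization?
- Does some insertion sum (3.2) to a plethystic exponential?
- With linear positions, what is the least number of nodes needed for given $d\ge5$?

## A JK-residue

We use the following description from [13]. Let a set of linear forms in $k$ variables lie in an open half-space, and let $\eta$ be regular. The JK residue vanishes on homogeneous fractions of degree other than $-k$. In degree $-k$, the fractions are spanned by those whose denominators do not span and by the $1/(Q_1\cdots Q_k)$ with the $Q_i$ a basis. The residue vanishes on the former. On the latter it is $1/|\det Q|$ if $\eta\in\operatorname{Cone}(Q_1,\dots,Q_k)$, and zero otherwise.

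**Lemma 2.** *Suppose every form is $s_l$ or $s_l-s_i$ with $i<l$, and $\eta$ has positive entries. Then the JK residue is $\operatorname{Res}_{s_k=0}\cdots\operatorname{Res}_{s_1=0}$.*

*Proof.* The iterated residue is the coefficient of $(s_1\cdots s_k)^{-1}$ in the expansion for $|s_1|\ll\dots\ll|s_k|$. It vanishes in degrees other than $-k$. A fraction whose denominators do not span is polynomial along some direction. It is therefore a derivative and has zero iterated residue.

Draw $s_l$ as an edge $0\to l$ and $s_l-s_i$ as an edge $i\to l$. A basis is a spanning tree and has determinant $\pm1$. The coefficient of an edge in $\eta$ is $\pm\sum\eta_l$, summed over the vertices that it separates from $0$. The sign is positive exactly when the edge points away from $0$.

Thus $\eta$ is regular, and it lies in the cone exactly when every vertex $l\ge1$ has one incoming edge. In that case the iterated residue is $1$. Otherwise some $l\ge1$ has no incoming edge. Then $s_l$ occurs with no negative power, and the iterated residue is $0$. ∎

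**Lemma 3.** *Consider an integrand of the form (3.1) with the following properties.*

1. *Each $f_c$ is a product of integer powers of factors $\operatorname{sh}(\phi-v)$. Each $g_{cc'}$ is $\operatorname{sh}(u)^{\delta_{cc'}}$ times integer powers of factors $\operatorname{sh}(u-w)$ with $\operatorname{Re}w>0$.*
2. *The boxes have nodes and distinct positions $\mathcal X(x)$, and $\operatorname{Re}\mathcal X$ is larger on a box than on its predecessors. All $v$, $w$ and $\mathcal X(x)$ lie in a subgroup of $\mathbb C$ meeting $2\pi i\mathbb Z$ only in $0$.*
3. *For every configuration $Y$, the right side of (2.3) has simple poles at the addable boxes of node $c$ and no other poles.*

*Then only configurations contribute to the JK integral of $F\mathcal I_{\mathbf k}$. Each contributes $F(\mathcal X(Y))$ times the product of those factors of the $f$'s and $g$'s that are neither zero nor infinite at $\mathcal X(Y)$.*

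*Proof.* Fix a point $\phi^*$ and number the variables so that $\operatorname{Re}\phi^*_1\le\dots\le\operatorname{Re}\phi^*_k$. A factor $\operatorname{sh}(\phi_l-\phi_i-w)$ can vanish at $\phi^*$ only if $i<l$. So Lemma 2 applies with $s=\phi-\phi^*$.

Suppose the first $m-1$ residues were taken at simple poles forming a configuration $Y$. For generic later variables, the only factors singular at $\phi_m=\phi_m^*$ belong to
$$f_{c_m}(\phi_m)\prod_{y\in Y}g_{c_m,c(y)}\big(\phi_m-\mathcal X(y)\big).$$
So the next residue vanishes unless $\phi_m^*$ is the position of an addable box of node $c_m$.

In that case the pole is simple. The factors $g_{c_ic_m}(\phi_i^*-\phi_m^*)$ with $i<m$ are finite and nonzero by properties 1 and 2. Since $\operatorname{sh}'(0)=1$, taking the residue deletes the powers of $\operatorname{sh}(\phi_m-\phi_m^*)$ and evaluates the rest.

Conversely, any configuration listed by increasing $\operatorname{Re}\mathcal X$ grows by addable boxes. It arises from $\prod_ck_c!$ points $\phi^*$, which cancels the prefactor. ∎

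## B Detailed computations

### B.1 Sums over columns

For $n\in\mathbb N^r$ with $|n|=k$, put
$$D_n(w)=\prod_{\beta,\gamma=1}^r\ \prod_{m=0}^{n_\beta-1}\big(1-t^{n_\gamma-m}w_\gamma/w_\beta\big).$$
For a symmetric Laurent polynomial $\Phi$ in $k$ variables, put
$$A_k[\Phi](w)=\sum_{|n|=k}\frac{\Phi(t^mw_\beta:\ 0\le m<n_\beta)}{D_n(w)}.$$

**Lemma 4.** *The product $\prod_{m=1}^k(1-t^m)\,A_k[\Phi]$ is a Laurent polynomial in $t$ and $w$, symmetric in $w$.*

*Proof.* Symmetry is clear. The residue theorem for $\frac{dz}z\prod_\gamma\frac{z-t^{n_\gamma}w_\gamma}{z-w_\gamma}$ gives the classical identity
$$1-t^k=\sum_\beta\frac{\prod_\gamma(1-t^{n_\gamma}w_\gamma/w_\beta)}{\prod_{\gamma\ne\beta}(1-w_\gamma/w_\beta)} .$$
Terms with $n_\beta=0$ vanish. In the other terms, the numerator is the part of $D_n$ with this $\beta$ and $m=0$. Removing it leaves $D_{n-e_\beta}$ with $w_\beta$ replaced by $tw_\beta$. Hence
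$$(1-t^k)A_k[\Phi](w)=\sum_\beta\frac{A_{k-1}[\Phi(w_\beta,\cdot)](w_1,\dots,tw_\beta,\dots,w_r)}{\prod_{\gamma\ne\beta}(1-w_\gamma/w_\beta)} .$$
By induction on $k$, the product in the statement has at most simple poles at $w_\beta=w_\gamma$. By symmetry it has none. ∎

### B.2 A four-box example

Take $N=1$ and the empty background. Fix $2\le j\le d$, let $k_0=k_1=1$ and $k_j=2$, and set the other ranks to zero. With $h(u)=\prod_{a<j}\operatorname{sh}(u+\epsilon_a)/\operatorname{sh}u$, there are two Young diagrams:

| $Y$ | reduced shell in node $j$ | $-\operatorname{sh}(\epsilon_1)\,\mathcal Z(Y)$ |
|---|---|---|
| $\{0,e_1,e_j,2e_j\}$ | $\{e_1+e_j,\ 3e_j\}$ | $h(\epsilon_1)\,h(\epsilon_j)\,h(2\epsilon_j)\,h(\epsilon_1-\epsilon_j)$ |
| $\{0,e_1,e_j,e_1+e_j\}$ | $\{2e_j,\ e_1+2e_j\}$ | $h(\epsilon_j)^2\,h(\epsilon_1+\epsilon_j)\,h(\epsilon_j-\epsilon_1)$ |

The two residues at $\epsilon_1=\epsilon_j$ are opposite, as Theorem 2 requires. The remaining parent-closed set is $\{0,e_1,e_1+e_j,e_1+2e_j\}$. Its reduced shell contains $e_j$, so its box $e_1+e_j$ has positive charge and its weight vanishes.
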